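# Sharp stability threshold of the localized nonlinear waves in spin-1 Bose-Einstein condensates with time-space modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-similar matter waves of a spin-1 condensate in a time-dependent harmonic trap, with interactions $g_n,g_s$ modulated in time and space. We prove that the first-order polar soliton is nonlinearly stable if and only if $g_s/g_n\le 5/2$, whether it is breathing, moving, quasibreathing or resonant. The first-order ferromagnetic soliton is always stable. The value $5/2$ is also the exact limit of the single-mode form for nodeless waves. Above it, spin-domain solitons exist, and they are stable near the threshold. Every higher-order polar soliton is unstable outside an explicit interval of couplings, and all polar and ferromagnetic solitons of order six or more are unstable at every coupling.

## I. INTRODUCTION

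An optical trap leaves the hyperfine spin of a Bose-Einstein condensate (BEC) free, so the order parameter of an $F=1$ gas has three components [1,2]. Its mean-field dynamics depends on a density coupling $g_n$ and a spin coupling $g_s$. For constant couplings and no trap, polar and ferromagnetic bright solitons are known at the integrable point $g_s=g_n$ [3] and away from it [4]. The real stationary states at the integrable point were recently classified [5].

Feshbach resonances allow the couplings to vary in time and space. For one component, Belmonte-Beitia et al. [6] used a similarity transformation to construct elliptic-function solitons with any number of humps. Yao et al. [7] obtained their polar spin-1 counterparts. From simulations at $g_s=-g_n$ they reported that the first-order solitons are stable, except for one component of the moving soliton. Later work has treated modulated vortices [8] and integrable nonautonomous solitons [9]. These studies test stability numerically at selected parameters. We know of no proof of stability or instability for the solitons of Refs. [6,7].

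Here we determine the nonlinear stability of the first-order solitons for all couplings, including the threshold itself. We also find exactly when nodeless solitons beyond the single-mode form exist, and we identify two instabilities of the higher orders. At the coupling ratio of Ref. [7] this settles every order: the first is stable, moving or not, and all others are unstable. No simulation is used.

Section II gives the solutions and Sec. III their dynamics. The stability results are stated and proved in Sec. IV. Section V concludes.

## II. LOCALIZED NONLINEAR MATTER WAVE SOLUTIONS

The spinor $\Psi=(\psi_1,\psi_0,\psi_{-1})^T$ obeys
$$
i\Psi_t=\Big[-\tfrac12\partial_x^2+\tfrac12\omega^2(t)x^2+E+g_n|\Psi|^2+g_s\,\mathbf F\cdot\mathbf f\Big]\Psi . \tag{1}
$$
Here $\mathbf f$ are the spin-1 matrices, $\mathbf F=\Psi^\dagger\mathbf f\Psi$, and $\omega^2(t)$ is continuous. The Zeeman matrix $E=\mathrm{diag}(E_1,E_0,E_{-1})$ satisfies $E_1+E_{-1}=2E_0$, so $e^{-iEt}$ is a phase times a spin rotation.

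Let $K=K(1/\sqrt2)=1.8540\ldots$ and $\mu=2K/\sqrt\pi$. Choose a width $\sigma(t)>0$ and a center $\xi(t)$ with
$$
\ddot\sigma+\omega^2\sigma=\sigma^{-3},\qquad \ddot\xi+\omega^2\xi=0 . \tag{2}
$$
With $y=(x-\xi)/\sigma$ and real constants $\alpha,\beta$, the interactions are
$$
(g_n,g_s)=-\frac{\mu^2}{2\sigma}e^{-3y^2}(\alpha,\beta). \tag{3}
$$
For $\alpha>0$ we write $\gamma=\beta/\alpha=g_s/g_n$. This is the modulation of Ref. [6]. It is also the setting of Ref. [7] after two corrections to the printed formulas: the couplings there lack the factor $X_x^2$ produced by the change of variable, and the Zeeman condition lacks the factor 2.

We apply the similarity transformation of Ref. [6] to arbitrary solutions by keeping a time variable:
$$
\Psi=\sigma^{-1/2}e^{y^2/2+i\chi-iEt}\,U(z,\tau),\qquad z=K\,\mathrm{erf}\,y,\qquad \tau=\frac{\mu^2}{2}\int_0^t\frac{dt'}{\sigma^2}, \tag{4}
$$
where $\chi=\frac12\sigma\dot\sigma y^2+\sigma\dot\xi y+\frac12\xi\dot\xi+\tau/\mu^2$. By Eq. (2), $u=e^{y^2/2}U$ satisfies
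$$
i\mu^2u_\tau=(-\partial_y^2+y^2+1)u-\mu^2e^{-3y^2}\big(\alpha|u|^2+\beta\,\mathbf F(u)\cdot\mathbf f\big)u .
$$
Since $(-\partial_y^2+y^2+1)u=-\mu^2e^{-3y^2/2}U_{zz}$, Eq. (1) is equivalent to
$$
iwU_\tau=-U_{zz}-\big(\alpha|U|^2+\beta\,\mathbf F(U)\cdot\mathbf f\big)U,\qquad U(\pm K)=0,\qquad w(z)=e^{2y^2}. \tag{5}
$$
By a soliton we mean a nonzero stationary solution of Eq. (5). We use Cartesian spin components, in which $\mathbf F=2\,\mathrm{Re}\,U\times\mathrm{Im}\,U$. In this section $\beta\ne0$.

### A. Single-mode solitons

A soliton satisfies $\int|U'|^2=\int(\alpha|U|^4+\beta|\mathbf F|^2)$ with $|\mathbf F|\le|U|^2$. It therefore requires $\alpha>0$ or $\alpha+\beta>0$, which we assume from now on.

A phase factor makes the real and imaginary parts of $U'(-K)$ orthogonal, and a rotation aligns them with the first two axes. By uniqueness for the initial value problem, every soliton then has the form $U=(P,iQ,0)$, with $P,Q$ real and
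$$
P''+[\alpha P^2+(\alpha+2\beta)Q^2]P=0,\qquad Q''+[(\alpha+2\beta)P^2+\alpha Q^2]Q=0 . \tag{6}
$$
The Wronskian $\ell=PQ'-QP'$ vanishes at $\pm K$ and obeys
$$
\ell'=-2\beta PQ(P^2-Q^2). \tag{7}
$$

A soliton is *single-mode*, that is, a scalar function times a constant spinor, exactly when $\ell\equiv0$. By Eq. (7) there are two such families:
$$
\text{polar: } U=\frac{\phi_n}{\sqrt\alpha}(1,0,0),\qquad \text{ferromagnetic: } U=\frac{\phi_n}{\sqrt{2(\alpha+\beta)}}(1,i,0). \tag{8}
$$
They exist for $\alpha>0$ and $\alpha+\beta>0$, respectively. Here $\phi=\mathrm{cn}(z,1/\sqrt2)$, $\phi_n(z)=n\phi(nz+(n-1)K)$, and the order $n\ge1$ counts the humps. The cn and sd families of Ref. [7] are the polar solitons of odd and even order.

We shall use $\phi''=-\phi^3$ and $2\phi'^2=1-\phi^4$. The integrals $I_j=\int_0^K\phi^jdz$ satisfy
$$
I_0=K,\qquad I_2=\frac{\pi}{2K},\qquad I_3=\frac1{\sqrt2},\qquad I_{j+4}=\frac{j+1}{j+3}I_j . \tag{9}
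$$
The odd function $\eta=-\phi\phi'$ vanishes at $\pm K$ and solves $-\eta''=6\phi^2\eta$.

### B. Spin-domain solitons

Up to sign, $R_\pm=(P\pm Q)/\sqrt2$ are the $m_F=\pm1$ components. We call a soliton *nodeless* if neither changes sign.

*A nodeless soliton that is not single-mode exists if and only if $2\beta>5\alpha$.*

Suppose first that $2\beta\le5\alpha$. We may take $R_\pm\ge0$. If one of them vanishes identically, the soliton is single-mode. Otherwise both are positive inside the interval and have nonzero slopes at its ends. Then $h=Q/P$ is continuous on $[-K,K]$, and in the interior
$$
|h|<1,\qquad h'=\ell/P^2,\qquad \ell'=-2\beta P^4h(1-h^2).
$$
For $\beta<0$, integration by parts gives $\int\ell^2/P^2=2\beta\int P^4h^2(1-h^2)\le0$, so $\ell\equiv0$.

For $\beta>0$ we use $J=P\ell'-5P'\ell$, which resembles the second integral of the integrable $1{:}12{:}16$ quartic oscillator [10]. From $J'=P^5(\ell'/P^4)'-5P''\ell$ we obtain
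$$
J'=P\ell\,\big[(5\alpha-2\beta)P^2+(5\alpha+16\beta)Q^2\big]. \tag{10}
$$
If $\ell\not\equiv0$, change the sign of $Q$ if necessary so that $\ell>0$ on a maximal interval $(z_1,z_2)$. There $h$ increases, and it must change sign because $\int_{z_1}^{z_2}\ell'=0$. Hence $\ell'(z_1)\ge0\ge\ell'(z_2)$, and so $J(z_1)\ge0\ge J(z_2)$. But Eq. (10) gives $J(z_2)>J(z_1)$, a contradiction.

Now let $2\beta>5\alpha$, so that $\alpha+\beta>0$. Maximize $\int(\alpha|U|^4+\beta|\mathbf F|^2)$ subject to $\int|U'|^2=1$ and $R_-(z)=R_+(-z)$. The supremum is positive, as disjointly supported $R_\pm$ show. It is attained by compactness, and we may replace $R_\pm$ by $|R_\pm|$. A multiple of the maximizer is then a nodeless solution of Eq. (6).

If this solution were single-mode, it would be the first-order polar soliton, with $\alpha>0$. That soliton is not a maximizer. Indeed, $\int[\eta'^2-(1+2\gamma)\phi^2\eta^2]<0$ for $\gamma>5/2$, so a small $Q\propto\eta$ increases the normalized functional. This proves the statement.

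The spin density $2PQ$ of these solutions is odd and not identically zero. We call them *spin-domain solitons*. As $\gamma\downarrow5/2$ at fixed $\alpha>0$, they converge in $H^1$ to the first-order polar soliton. To see this, note that any weak limit of the normalized maximizers is a nonnegative maximizer at $\gamma=5/2$. It has unit norm, so the convergence is strong, and it is single-mode by the first part.

## III. DYNAMICS OF THE LOCALIZED NONLINEAR MATTER WAVES

The width is $\sigma=(\xi_1^2+\xi_2^2)^{1/2}$, where $\xi_{1,2}$ solve the linear equation in (2) with unit Wronskian. For $\omega^2=\omega_0^2+\epsilon\cos\bar\omega t$ with $\omega_0\neq0$, every soliton shows the behaviors described in Refs. [6,7]. It is *breathing* for $\epsilon=0$, *quasibreathing* in the stability zones of this Mathieu equation, and *resonant* in the instability zones. It is *moving* if $\xi\not\equiv0$.

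Equation (5) contains none of $\omega,\sigma,\xi$, so all these behaviors pose one and the same stability problem. We use the norm of $H^1_0(-K,K)$,
$$
\|U\|^2=\int|U'|^2dz=\mu^{-1}\int\big(|u_y|^2+(y^2+1)|u|^2\big)dy .
$$
It gives $\int|\Psi|^2dx\le\frac\mu2\|U\|^2$ at all times, even in resonance. This space is the energy space of the harmonic oscillator, and it embeds compactly in $L^2(w\,dz)$ and $L^4(dz)$. By the standard theory of the one-dimensional cubic equation [11], the flow is global, depends smoothly on the data, and conserves
$$
S=\int\Big(\tfrac12|U'|^2-\tfrac\alpha4|U|^4-\tfrac\beta4|\mathbf F|^2\Big)dz,\qquad N=\int w|U|^2dz,\qquad \mathbf M=\int w\mathbf F\,dz .
$$

The *orbit* of a soliton consists of its images under constant phases and spin rotations. The soliton is *stable* if all solutions starting sufficiently near it remain as near as desired to the orbit for all time. Otherwise it is *unstable*.

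Stability in $\tau$ implies stability in $t$ for any trap. Instability carries over when $\tau(t)\to\infty$, which we assume. Since $\sigma\cos(2\tau/\mu^2)$ solves the linear equation in (2), this means that classical trajectories in the trap oscillate. It holds for every periodic $\omega^2$ with positive mean, and hence in all the cases above.

## IV. STABILITY ANALYSIS

We prove the following results.

(a) *The first-order ferromagnetic soliton is stable whenever it exists.*

(b) *The first-order polar soliton is stable if and only if $\gamma\le5/2$.*

(c) *There is a $\gamma_*>5/2$ such that the spin-domain solitons are stable for $\alpha>0$ and $5/2<\gamma<\gamma_*$.*

(d) *The polar soliton of order $n\ge2$ is unstable if $\gamma\notin[\gamma_n^-,\gamma_n^+]$, where*
$$
\gamma_n^\pm=\Big(1\pm\frac1\pi\arccos\frac{\cos(\pi/n)}{\sqrt2}\Big)^2-\frac9{16}. \tag{11}
$$
*In particular, all higher orders are unstable if $\gamma<-5/16$ or $\gamma>27/16$.*

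(e) *All polar and ferromagnetic solitons of order $n\ge6$ are unstable, whatever the couplings.*

### A. Criteria for stability and instability

For a polar soliton $\Phi$, rescale to $\alpha=1$. Write $U=\Phi+V$ with $V=(v_1+iv_2,\ \mathbf r+i\mathbf s)$, where $\mathbf r,\mathbf s$ have two real components. Put $\kappa=1+2\gamma$ and $B_k(v)=\int(|v'|^2-k\phi_n^2|v|^2)$. Then
$$
\begin{aligned}
S(U)-S(\Phi)={}&\tfrac12\big[B_3(v_1)+B_1(v_2)+B_1(\mathbf r)+B_\kappa(\mathbf s)\big]\\
&-\int\phi_n\big[v_1|V|^2+2\gamma(v_1|\mathbf s|^2-v_2\,\mathbf r\cdot\mathbf s)\big]-\tfrac14\int\big(|V|^4+\gamma|\mathbf F(V)|^2\big).
\end{aligned} \tag{12}
$$
The case $\mathbf r=\mathbf s=0$ is the scalar problem. It also describes perturbations of a ferromagnetic soliton along its own spinor.

Let $k_1<k_2<\cdots$ be the Dirichlet eigenvalues of $-v''=k\phi_n^2v$. The form $B_k$ has one negative direction for each $k_j<k$. Counting zeros gives $k_n=1$, and for $n=1$ it gives $k_2=6$ with eigenfunction $\eta$.

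For $n\ge2$ we use Yoshida's formula [12]: the monodromy of $v''+k\phi^2v=0$ over the period $2K$ has trace $2\sqrt2\cos(\frac\pi4\sqrt{1+8k})$. The Dirichlet eigenvalues on $n$ periods are those on one period, together with the points where the trace equals $2\cos(j\pi/n)$, $0<j<n$. Thus $n-1$ of them lie in $(0,1)$ and $n-1$ lie in $(3,6)$. The neighbors of $k_n=1$ are
$$
k_{n\pm1}=1+2\gamma_n^\pm . \tag{13}
$$

Let $\mathcal L_k=w^{-1}(-\partial_z^2-k\phi_n^2)$. It is self-adjoint in $L^2(w\,dz)$ with compact resolvent. Let $\phi_n^\perp$ be the orthogonal complement of $\phi_n$ in that space, and define the Vakhitov-Kolokolov quantity [13]
$$
D_k=\int w\phi_n\,\mathcal L_k^{-1}\phi_n\,dz .
$$
The function $\mathcal L_k^{-1}\phi_n$ is $B_k$-orthogonal to $\phi_n^\perp$, and $B_k$ takes the value $D_k$ on it. Restriction to $\phi_n^\perp$ therefore removes one negative direction of $B_k$ if $D_k<0$, and none if $D_k>0$.

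**Stability criterion.** *A soliton is stable if its orbit is a strict local minimum of $S$ among states with the same $N$ and $|\mathbf M|$.*

This is the compactness argument of Ref. [14]. If stability failed, there would be states at a fixed small distance from the orbit whose $S$, $N$ and $|\mathbf M|$ tend to those of the soliton. A weak limit has the same $N$ and $|\mathbf M|$ and no larger $S$, so it lies on the orbit. Convergence of $S$ then makes the convergence strong, a contradiction.

**Instability criterion.** *Let $k=3$, or $k=\kappa$ for a polar soliton. The soliton is unstable if, on $\phi_n^\perp$, the form $B_k$ has at least $n$ negative directions or at most $n-2$ nonpositive directions.*

The count is of the type introduced by Jones and Grillakis [15]. The linearized equations are
$$
\partial_\tau v_1=\mathcal L_1v_2,\quad \partial_\tau v_2=-\mathcal L_3v_1,\qquad \partial_\tau\mathbf r=\mathcal L_\kappa\mathbf s,\quad \partial_\tau\mathbf s=-\mathcal L_1\mathbf r .
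$$
Let $\Pi$ project onto $\phi_n^\perp$, and consider $\Pi\mathcal L_k\Pi+\nu^2\mathcal L_1^{-1}$ on that space. For large $\nu$ it is negative on the $(n-1)$-dimensional negative subspace of $\mathcal L_1$. On the positive subspace it is at least $2\nu-\|\mathcal L_k-\mathcal L_1\|>0$. The count at $\nu=0$ is different, so an eigenvalue vanishes at some $\nu>0$. Then $\mathcal L_1\mathcal L_kv=-\nu^2v$, which gives a mode growing as $e^{\nu\tau}$.

Nonlinear instability follows as in Ref. [16]. The time-one map is $V\mapsto LV+O(\|V\|^2)$, where $L$ has spectral radius $\varrho>1$ and $\|L^j\|\le C\varrho^{3j/2}$. Fix any integer $j_0$. The real or imaginary part $f$ of a sufficiently accurate approximate eigenvector, for a spectral value of modulus $\varrho$, satisfies
$$
\|L^jf\|\le2\varrho^j\quad(j\le j_0+1),\qquad \|(L-1)L^{j_0}f\|\ge\tfrac14(\varrho-1)\varrho^{j_0}.
$$
Start from $V_0=\varepsilon\varrho^{-j_0}f$, with $\varepsilon$ small and independent of $j_0$. Induction gives $\|V_j-L^jV_0\|\le C'\varepsilon^2\varrho^{2(j-j_0)}$ for $j\le j_0+1$. Hence $\|V_{j_0+1}-V_{j_0}\|\ge\varepsilon(\varrho-1)/8$. The orbit is compact and consists of fixed points, so the distance of $\Phi+V_{j_0}$ from it is bounded below, although $V_0\to0$ as $j_0\to\infty$.

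The criterion applies when $\kappa>k_{n+1}$, and when $n\ge2$ and $\kappa<k_{n-1}$. This proves (d) and the instability in (b).

### B. First-order solitons

Take $n=1$. We first show that
$$
w\phi^2/(1+\phi)^2\ \text{ is nonincreasing on }[0,K). \tag{14}
$$
The function $Y=\ln w$ obeys $\mu^2Y'^2=8Ye^Y$. Statement (14) means that $G=2/Y'-\phi(1+\phi)/|\phi'|$ is nonnegative. Differentiation gives
$$
G'=\frac1Z-\frac1Y,\qquad Z=\frac{1-\phi^4}{2\phi(1+\phi^3)} .
$$
Near $z=0$ we have $G\sim(\mu^2/2-2)/z>0$, since $K^2>\pi$. As $z\to K$ we have $G\to0$ and $Y/Z\to0$, so $G'<0$ and $G>0$ there too.

At a zero of $G$ we have $Ye^Y=\mu^2(1-\phi^4)/[4\phi^2(1+\phi)^2]$, and therefore
$$
\ln\frac{Ze^Z}{Ye^Y}=\Delta(\phi),\qquad \Delta(\phi)=Z+\ln\frac{2\phi(1+\phi)^2}{\mu^2(1+\phi^3)} .
$$
At such a zero, $G'$ has the sign of $-\Delta$. Moreover,
$$
\frac{d\Delta}{d\phi}=-\frac{(1-2\phi)^2(1+\phi)(1+\phi-\phi^2+\phi^3)}{2\phi^2(1+\phi^3)^2},
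$$
so $\Delta$ increases strictly with $z$. A maximal interval on which $G<0$ would need $\Delta\ge0$ at its left end and $\Delta\le0$ at its right end. This is impossible, and (14) follows.

Next we estimate $D_6$, defined on even functions. Let $v=\mathcal L_6^{-1}\phi$ and
$$
T(z)=\int_z^Kw\phi\eta\,dz=\int_0^{\phi(z)}w\phi^2\,d\phi,\qquad T_0=T(0)\ge\tfrac13 .
$$
The Wronskian $\eta v'-\eta'v$ vanishes at $K$ because $v\in H_0^1$. Hence it equals $T$, and $v(0)=-T_0$. Integration by parts gives
$$
\int_\varepsilon^Kw\phi v=-\frac{T_0^2}{\varepsilon}+\int_\varepsilon^K\frac{T^2}{\eta^2}+O(\varepsilon).
$$
The identity $(\phi^{j+1}/\phi')'=(j-1)\phi^j+\phi^j/\phi'^2$ yields
$$
\int_\varepsilon^K\frac{\phi^3}{\eta^2}=\frac1\varepsilon+O(\varepsilon),\qquad \int_0^K\frac{\phi^j-\phi}{\phi'^2}=(1-j)I_j .
$$
By (14), $T\le\frac37T_0(\phi+\phi^2+\frac13\phi^3)$. Combining these facts with Eq. (9), we find
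$$
D_6=2\int_0^K\frac{T^2-T_0^2\phi^3}{\eta^2}\le\frac{18}{49}T_0^2\Big(\frac{8K}9-\frac{5\pi}{6K}-\frac{2\sqrt2}3\Big)<-\frac{T_0^2}4\le-\frac1{36}, \tag{15}
$$
since the bracket is less than $-0.70$.

On even functions $B_6$ has one negative direction and no kernel, and by Eq. (15) the constraint removes that direction. On odd functions $B_6\ge0$. Thus $B_6\ge0$ on $\phi^\perp$, with equality only for multiples of $\eta$. It follows that $B_k>0$ on $\phi^\perp$ for every $k<6$.

A phase and a rotation bring any state near the polar orbit to the slice $\int\phi^3v_2=0$, $\int\phi^3\mathbf r=0$. Within this slice, fixing $N$ and imposing $M_2=M_3=0$ defines an analytic manifold. Its tangent space at $\Phi$ is given by $v_1,\mathbf s\in\phi^\perp$. For $\kappa<6$ the quadratic part of Eq. (12) is positive on this tangent space. It is also coercive, being a compact perturbation of $\frac12\|V\|^2$. The stability criterion proves (b) for $\gamma<5/2$.

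For the ferromagnetic soliton $|\mathbf M|=N$. Any state with this property has, after a rotation, only an $m_F=1$ component. The minimization therefore reduces to the scalar problem, which was included above. This proves (a).

### C. The threshold and the spin-domain solitons

At $\kappa=6$ the quadratic form has the kernel $\mathbf s=\mathbf b\eta$, $\mathbf b\in\mathbb R^2$. For $(\kappa,N)$ near $(6,N(\Phi))$, fix the $\eta$-component $\mathbf b$ of $\mathbf s$ and minimize $S$ locally over the other coordinates of the manifold. By the implicit function theorem the minimizer is analytic in $(\mathbf b,\kappa,N)$, and it is the only nearby critical point at fixed $\mathbf b$. Invariance under rotations about the first axis makes the minimum an analytic function $\mathcal R(|\mathbf b|^2;\kappa,N)$.

At the threshold $\mathcal R=S(\Phi)+C_4|\mathbf b|^4+\cdots$. To find $C_4$, put $v_1=|\mathbf b|^2v$ in Eq. (12). The other corrections of order $|\mathbf b|^2$ enter at this order only through positive quadratic terms, so
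$$
C_4=\min\Big\{\tfrac12B_3(v)-6\int\phi\eta^2v-\tfrac14\int\eta^4\ :\ \int w(2\phi v+\eta^2)=0\Big\}.
$$
The function $v_*=-\frac14(\phi+\phi^5)$ solves $-v_*''-3\phi^2v_*=6\phi\eta^2$. With $N_j=\int_{-K}^Kw\phi^j$, the constraint reads $\int w\phi(v-v_*)=N_6/2$. Completing the square gives
$$
C_4=\frac38\int(\phi^4-\phi^{12})-\frac1{16}\int\phi^4(1-\phi^4)^2+\frac{N_6^2}{8D_3}=\frac{15K}{154}-\frac{N_6^2}{8|D_3|}. \tag{16}
$$

Expansion in the even eigenfunctions of $-v''=k\phi^2v$ gives $D_k=\sum a_j^2/(k_j-k)$. Here $a_1^2=3N_2^2/(2K)$, and all the other $k_j$ in the sum exceed 6. Hence $D_3\le D_6-\frac3{10}a_1^2$.

Since $w$ increases and $\phi$ decreases with $|z|$, Chebyshev's integral inequality gives $N_6/N_2\le I_6/I_2=3/5$. Also $w\phi^2\le1$ by (14), so $N_6\le2K/3$. With Eq. (15),
$$
|D_3|\ge\Big(\frac5{4K}+\frac1{16K^2}\Big)N_6^2,\qquad C_4\ge\frac{15K}{154}-\frac{K}{10+1/(2K)}>0 .
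$$
The last inequality is equivalent to $K<15/8$. The polar orbit is thus a strict constrained minimum at $\gamma=5/2$, which completes (b).

By continuity, $\mathcal R$ is strictly convex in $|\mathbf b|^2$ for nearby parameters. For $\gamma$ slightly above $5/2$, a spin-domain soliton is close to $\Phi$, lies in the slice, and has $\mathbf M=0$. It therefore gives a critical point of $\mathcal R$ as a function of $\mathbf b$. It has $\mathbf b\ne0$, because the unique critical point at $\mathbf b=0$ is rotation invariant and so has $\mathbf s=0$. Strict convexity makes its orbit a strict constrained minimum. This proves (c).

### D. Solitons of high order

For every $n$, the form $B_3$ has $n$ negative directions and no kernel. To prove (e) it suffices to show that $D_3>0$ for $n\ge6$.

On $z\ge0$ use the variable $\theta=n(1-z/K)=n\,\mathrm{erfc}\,y\in(0,n]$. Primes now denote $d/d\theta$. Write $W(\theta)=w$ and define
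$$
c=\phi(K\theta-K),\quad q=Wc^2,\quad m=-\frac{\theta W'}{2W}=\sqrt\pi\,ye^{y^2}\mathrm{erfc}\,y,\quad p=\int_0^\theta(1+2m)q .
$$
The function $W$ is convex and decreasing, with $W(n)=1$. The formula $m=\int_0^\infty e^{-u}(1+u/y^2)^{-1/2}du$ shows that $m<1$ and that $m$ increases with $y$. In particular $q$ is bounded.

The values $\mathrm{erfc}\,y=\frac16,\frac13,\frac12$ are taken at $y=0.9779\ldots$, $0.6840\ldots$, $0.4769\ldots$. For $n\ge6$ they give
$$
m>\tfrac34\ \ (\theta\le1),\qquad m>\tfrac58\ \ (\theta\le2),\qquad m>\tfrac12\ \ (\theta\le\tfrac n2),\qquad W_1:=W(1)>6.7 . \tag{17}
$$

The equation $v''+3K^2c^2v=0$ has the solutions $c'$ and $\zeta=(\theta c)'$, with Wronskian $K^2$. The solution $\zeta$ vanishes at $0$, and $c'-\zeta/n$ has the parity of $c$ about $\theta=n$. The Green function for that parity is therefore $K^{-2}\zeta(\theta_<)(c'-\zeta/n)(\theta_>)$. Since $\int_0^\theta Wc\zeta=\frac12(\theta q+p)$, the quantity $D_3$ is a positive multiple of
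$$
\mathcal V=2\int_0^n\Big(q'+\frac{2mq}\theta\Big)(\theta q+p)\,d\theta-\frac{[nq(n)+p(n)]^2}{n}.
$$
Integration by parts turns this into
$$
\mathcal V=\int_0^nq\,(2\Gamma p-3q)\,d\theta,\qquad \Gamma=\frac{2m}\theta-\frac{1+2m}n . \tag{18}
$$
We estimate three ranges separately.

*Range $2\le\theta\le n$.* Let $\tilde q$ equal $q$ here and zero elsewhere, and let $A=\tilde q+\int_\theta^n2m\tilde q\,d\theta'/\theta'$. Integration by parts and the Cauchy-Schwarz inequality give
$$
\int_2^nq\big[2\Gamma(p-p(2))-3q\big]=\int_0^nA^2-\frac1n\Big(\int_0^nA\Big)^2-4\int_2^nq^2\ge-4\int_2^nq^2 .
$$
The mean of $c^4$ is $1/3$, and $W^2$ is convex. Symmetrizing about the peak of each hump and applying Chebyshev's inequality gives $\int_2^nq^2\le\frac13\int_2^nW^2$. Further, $W^2\le-(\theta W^2)'$ up to $\theta=n/2$, and $W\le W(n/2)$ beyond it. Hence $\int_2^nW^2\le2W(2)^2$. By Eq. (17), $W(2)\le2^{-5/4}W_1$, so $4\int_2^nq^2<0.48W_1^2$.

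For $\theta\le n/2$ we have $\Gamma\ge0$. For larger $\theta$, convexity gives $n\Gamma W=-(n-\theta)W'-W\ge-1$. The mean of $c^2$ is $I_2/K<0.457$, and $\lceil n/2\rceil/n\le4/7$. Thus $\int_2^n\Gamma q\ge-0.262$. Since $p(2)\le3\int_0^2q$, this range contributes to $\mathcal V$ at least
$$
-0.48W_1^2-1.6\int_0^2q . \tag{19}
$$

*Range $0<\theta\le1$.* By Eq. (17) and the concavity of $c$, the ratio $q/\sqrt\theta=\theta^{3/2}W\,(c/\theta)^2$ decreases. It is at least $W_1$. For $\theta\le\frac12$ it is at least $1.65W_1$, because $c(\frac12)^2=\sqrt2-1$. Therefore $p\ge\frac53\theta q$ and $p(1)>2W_1$.

As $\Gamma\ge\frac3{2\theta}-\frac5{12}$, this range contributes at least
$$
X=\int_0^1(2-1.4\theta)q^2\,d\theta>0.86W_1^2>38 .
$$
Since $\int_0^1(2-1.4\theta)^{-1}d\theta<0.87$, we also have $1.6\int_0^1q\le1.6\sqrt{0.87X}<X/4$.

*Range $1\le\theta\le2$.* Here $\Gamma\ge\frac5{4\theta}-\frac38$, $p>2W_1$ and $q\le W_1\theta^{-5/4}c^2$. The integrand of Eq. (18) is nonnegative provided $5-\frac32\theta\ge3\theta^{-1/4}c^2$. On $[1,\frac32]$ this holds even with $c^2$ replaced by 1, by concavity and the endpoint values. On $[\frac32,2]$ it holds because $c^2<\frac12$. Finally, $1.6\int_1^2q\le1.6\times0.457\,W_1<0.11W_1^2$.

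Adding the three ranges gives
$$
\mathcal V>\big(\tfrac34\times0.86-0.11-0.48\big)W_1^2>0 .
$$
This proves (e). Only scalar perturbations were used, so the one-component solitons of Ref. [6] with six or more humps are unstable as well.

## V. CONCLUSION

We have found the exact stability range of the first-order solitons of a spin-1 BEC with the time-space modulation (3). The ferromagnetic soliton is always stable, and the polar soliton is stable precisely for $g_s/g_n\le5/2$. In terms of the scattering lengths, $g_n\propto a_0+2a_2$ and $g_s\propto a_2-a_0$, so a stable first-order polar soliton exists exactly when
$$
a_0+2a_2<0,\qquad 7a_0+8a_2\le0 .
$$
Just beyond the second boundary, the spin-domain solitons are stable instead.

At the ratio $g_s=-g_n$ of Ref. [7], a polar soliton is stable if and only if it has first order. This includes the moving soliton. The unstable run reported there uses a constant shift $\delta=1$ and a coupling profile different from Eq. (3), so it does not follow an exact solution.

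The stability of orders two to five remains open for ferromagnetic solitons, and for polar solitons inside the intervals (11). We have also not decided the stability of the solitons that are not single-mode, apart from those in (c).
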